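\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cdet}{\mathop{\rm cdet}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\V}{{\cal V}}
\begin{document}
\begin{titlepage}

\begin{center}
{\bf ON THE INTEGRABILITY OF TWO DIMENSIONAL QCD\\ IN THE INFRARED LIMIT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2cm

\noindent
Niemi and Pasanen reduced massless two dimensional QCD on a small circle to a
spin Calogero model with a Pauli coupling, and conjectured that this model is
integrable. We prove that for SU($N$) with $N\ge 3$ it is not. In every sector
that is not fully polarized, the only differential operators with rational
coefficients that commute with the hamiltonian are polynomials in the
hamiltonian. Complete integrability also fails for every simple gauge group of
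rank at least two and any fermion content, whenever the Pauli term is present.
For U($N$) we show that a quartic potential of either of two special strengths
makes the model completely integrable, and we construct the commuting integrals.

\end{titlepage}

Gauge theories on a cylinder are a standard source of Calogero type systems
\cite{GN,MP}. For QCD with massless fundamental fermions, Niemi and Pasanen
\cite{NP} found that a small circle limit leaves a spin Calogero model in a
magnetic field linear in the positions. They conjectured that this model is
integrable, and as far as we know the question has remained open. Integrability
is known without the field \cite{Poly,BGHP}, in a constant field (see
\cite{BP}), and for spinless particles in a quartic potential \cite{Ino,Osh}.
More recent work treats quantum elliptic spin models \cite{Cha} and classical
spin models in external potentials \cite{BGS,DZ}.

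This Letter disproves the conjecture for every $N\ge3$, by determining all
integrals of motion with rational coefficients, of any order. This is statement
(I) below. Statement (II) excludes complete integrability for general gauge
groups and fermion content. The proof combines adiabatic block diagonalization
\cite{LF} with a residue obstruction of the kind used in classical mechanics
\cite{Koz}. We then show in (III) that the U($N$) model becomes completely
integrable when $\lambda\tr A^4$ is added, with $\lambda=g^2$ or $\lambda=4g^2$.
Here the closest earlier work is the classical analysis of matrix Painlev\'e II
equations by Adler and Sokolov \cite{AS}, and the main tool is a theorem of
Talalaev \cite{Tal,CF}.

\vskip 0.5cm

Let $\g$ be the Lie algebra of a compact gauge group, with an invariant inner
product and a Cartan subalgebra $\h$ of dimension $r$. The limit of \cite{NP}
keeps only the constant modes. The fermionic states form a finite dimensional
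Hilbert space $\cal F$, on which the charges $J^L$ and $J^R$ of the two
chiralities define commuting unitary representations of $\g$. We allow any such
pair, so the number of flavours and their representations are arbitrary. Our
starting point is the reduced hamiltonian of \cite{NP}, multiplied by two,
\begin{equation}
H=-\Delta_A+2g\,\langle A,J^L-J^R\rangle ,\qquad g\in\mathbb{R},\quad g\ne0 .
\label{matrix}
\end{equation}
It acts on $\cal F$-valued functions of $A\in\g$. The Gauss law requires them to
be equivariant with respect to $J=J^L+J^R$.

Such a function is determined by its restriction to $q\in\h$, which takes values
in the zero weight space $\V$ of $J$. For a root $\alpha$ and any vector $q$ we
write $q_\alpha=\langle\alpha,q\rangle$. After multiplying the wave function by
$\prod_{\alpha>0}q_\alpha$, the usual radial reduction gives
\begin{equation}
H=p^2+\langle q,\Sigma\rangle+V,\qquad
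V=\sum_{\alpha>0}\frac{C_\alpha}{q_\alpha^2},\qquad p=-i\partial_q .
\label{radial}
\end{equation}
Here $\Sigma$ is the Cartan part of $2g(J^L-J^R)$, and
$C_\alpha=J_\alpha J_{-\alpha}+J_{-\alpha}J_\alpha$ with normalized root vectors,
$J_{-\alpha}=J_\alpha^\dagger$.

For SU($N$) with one fundamental flavour, $\V$ consists of two free states and
the $2^N$ ``alternating'' states of \cite{NP}. The latter are labelled by spins
$\sigma_a=\pm1$, and on them
\begin{equation}
H=\sum_a p_a^2+\sum_{a\ne b}\frac{k(k-P_{ab})}{(q_a-q_b)^2}+2g\sum_a q_a\sigma_a ,
\qquad \sum_a q_a=\sum_a p_a=0 ,
\label{spin}
\end{equation}
where $P_{ab}$ exchanges two spins and $k=1$. In \cite{NP} the last term appears,
in our normalization, as
\begin{equation}
2g\sum_{a=1}^{N-1}(q_a-q_{a+1})(\sigma_a-\sigma_{a+1}).
\label{printed}
\end{equation}
This form results from contracting components in a non-orthonormal basis of $\h$
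without the inverse Cartan matrix, and it is not permutation invariant for
$N\ge3$. Our proof covers both forms, and every real $k\ne0$.

By an {\it integral} we mean a matrix differential operator with rational
coefficients in $q$ that commutes with $H$. This class contains the radial part
of any conserved gauge invariant polynomial in the gauge field, the electric
field and the fermions. At $g=0$ it contains the charges of the rational models
in \cite{Poly,BGHP}. We call $H$ {\it completely integrable} if it has $r$
commuting integrals whose principal symbols are scalar and algebraically
independent. A {\it sector} is a subspace of $\V$ preserved by $\Sigma$ and all
$C_\alpha$.

\vskip 0.5cm

We now take $\g$ simple, with $r\ge2$. Consider any operator of the form
(\ref{radial}) in which the $C_\alpha$ are hermitean and the components of
$\Sigma$ are hermitean and commute. Write $\V=\bigoplus_\beta\V_\beta$, where
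$\Sigma$ has the eigenvalue $\beta\in\h$ on $\V_\beta$. Let $C^\beta_\alpha$ be
the diagonal block of $C_\alpha$ on $\V_\beta$, and put
\[
R_\beta=\{\alpha>0:\ \beta_\alpha\ne0,\ \ C^\beta_\alpha\ \hbox{is invertible}\}.
\]
Two roots are adjacent if they are not orthogonal. We call $\beta$
{\it admissible} if $R_\beta$ is connected and spans $\h$.

In any sector of the gauge model (\ref{matrix}), every $\beta\ne0$ is admissible.
Indeed, $\V_\beta$ has left weight $\beta/4g$, and the terms in $C_\alpha$ that
mix $J^L$ and $J^R$ change this weight. Hence $C_\alpha^\beta$ is the sum of
anticommutators
\[
C_\alpha^\beta=[J^L_\alpha,J^L_{-\alpha}]_+ + [J^R_\alpha,J^R_{-\alpha}]_+\ \ge\ 0 .
\]
A null vector is annihilated by $J^L_{\pm\alpha}$ and so by their commutator,
which forces $\beta_\alpha=0$. Thus $R_\beta$ consists of all positive roots with
$\beta_\alpha\neq0$. Let $K$ be a connected component of $R_\beta$, and let a
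positive root $\gamma$ be adjacent to some $\alpha\in K$. If $\beta_\gamma\ne0$
then $\gamma\in K$. If $\beta_\gamma=0$, the reflected root
$s_\alpha\gamma=\gamma-n\alpha$ has $n\ne0$ and is orthogonal to neither $\beta$
nor $\alpha$, so it lies in $\pm K$. Every root is therefore in the span of $K$
or orthogonal to it. Since the root system is irreducible, $K$ spans $\h$ and
equals $R_\beta$.

Next take (\ref{spin}), with either Pauli term, at a fixed magnetization
$\sum_a\sigma_a\ne\pm N$. In both cases $\beta$ is a linear function of the spin
configuration whose kernel consists of the constant vectors. So each $\V_\beta$
is spanned by one configuration, and $C^\beta_\alpha=2k^2$ for a root joining two
opposite spins. Choose neighbouring sites $a,b$ with $\sigma_a=1$ and
$\sigma_b=-1$. Then $\beta_a\ne\beta_c$ whenever $\sigma_c=-1$, and
$\beta_b\ne\beta_c$ whenever $\sigma_c=1$. This is immediate for (\ref{spin}).
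For (\ref{printed}) it holds because $\beta_c$ is $4g\sigma_c$ times the number
of neighbours of $c$ with opposite spin. Thus $R_\beta$ contains the edges of a
spanning tree on the $N$ sites, and every $\beta$ is admissible.

\vskip 0.5cm

To find the integrals we first decouple the spaces $\V_\beta$. We represent
operators by their Weyl symbols, which multiply as
\[
x\star y=xy+\frac i2\{x,y\}+\dots,\qquad
\{x,y\}=\partial_qx\cdot\partial_py-\partial_px\cdot\partial_qy ,
\]
with the order of matrices kept. Give $q$ the {\it grade} 2 and $p$ the grade 1.
Each successive term of the product then lowers the grade by 3. We work with
formal series $\sum_{j\le d}x^{(j)}$, where $x^{(j)}$ is homogeneous of grade
$j$, rational in $q$ and polynomial in $p$. Expansion at large $q$ embeds the
differential operators with rational coefficients in this algebra. We write
$O(w)$ for terms of grade at most $w$. Note that
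$H_0=p^2+\langle q,\Sigma\rangle$ has grade 2, while $V$ has grade $-4$.

Suppose that $H'=H_0+O(-4)$ has a block off-diagonal part with leading term $F$
of grade $w\le-4$. Define an off-diagonal symbol of grade $w-2$ by
\[
y_{\beta\beta'}=-\frac{F_{\beta\beta'}}{\langle q,\beta-\beta'\rangle}.
\]
Conjugation by $1+y$ changes $H'$ by $[H_0,y]_\star+O(w-6)$. The commutator is
off-diagonal and has leading term $-F$. So this step lowers the grade of the
off-diagonal part, and changes the diagonal part only by $O(w-6)$. Iterating, we
obtain a series $T=1+O(-6)$ such that
\begin{equation}
T^{-1}\star H\star T=\bigoplus_\beta H_\beta,\qquad H_\beta=h+v+O(-10),
\label{block}
\end{equation}
where
\[
h=p^2+\langle q,\beta\rangle,\qquad v=\sum_{\alpha>0}\frac{C^\beta_\alpha}{q_\alpha^2}.
\]
If $I$ is an integral, $T^{-1}\star I\star T$ is also block diagonal. Indeed, the
commutator with (\ref{block}) multiplies the leading term of an off-diagonal
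block by $\langle q,\beta-\beta'\rangle\ne0$. We denote the diagonal blocks by
$\rho_\beta(I)$. Each $\rho_\beta$ is an algebra homomorphism, and
$\rho_\beta(I)$ commutes with $H_\beta$.

Now fix an admissible $\beta$ and a nonzero series $x$ that commutes with
$H_\beta$. Let $d$ be its leading grade, and let $x_0,x_1,x_2$ be its components
of grades $d$, $d-3$, $d-6$. Put
\[
\dot f=\{f,h\}=2p\cdot\partial_qf-\beta\cdot\partial_pf ,
\]
and call $f$ conserved if $\dot f=0$. Since $h$ is quadratic,
$[h,f]_\star=-i\dot f$ exactly. The components of $[H_\beta,x]_\star=0$ of grades
$d-1$, $d-4$ and $d-7$ are
\begin{align}
\dot x_0&=0, \label{e0}\\
i\dot x_1&=[v,x_0], \label{e1}\\
i\dot x_2&=[v,x_1]+\frac i2\bigl(\{v,x_0\}-\{x_0,v\}\bigr), \label{e2}
\end{align}
where the square brackets are matrix commutators.

We shall use the following {\it pole rule}. If $f$ has a pole of order $n\ge1$ on
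an irreducible hypersurface $\phi(q)=0$, then $p\cdot\partial_qf$ and $\dot f$
have a pole of order $n+1$ there. This holds because $p\cdot\partial_q\phi$ does
not vanish identically on the hypersurface. It shows that $x_0$ is a polynomial,
and that $x_1$ and $x_2$ can have poles only on the walls $q_\alpha=0$.

Take $\alpha\in R_\beta$ and write $C=C^\beta_\alpha$. The function
\[
h_\alpha=p_\alpha^2+\beta_\alpha q_\alpha
\]
is conserved. We work near a point of complex phase space that lies on the wall
$q_\alpha=0$, on no other wall, and has $p_\alpha\ne0$. Choose the branch of
$\sqrt{h_\alpha}$ that equals $p_\alpha$ at this point, and set
$t=(\sqrt{h_\alpha}-p_\alpha)/\beta_\alpha$. Then
\[
\dot t=1,\qquad q_\alpha=2\sqrt{h_\alpha}\;t-\beta_\alpha t^2 .
\]
A function with a pole on the wall has a unique expansion $f=\sum_nf_nt^n$ with
conserved holomorphic coefficients. We define $\Res f=f_{-1}$. Clearly
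$\Res\dot f=0$, and
\begin{equation}
\omega\ \equiv\ \Res\frac1{q_\alpha^2}=\frac{\beta_\alpha}{4h_\alpha^{3/2}} .
\label{residue}
\end{equation}
This residue, which vanishes at $g=0$, is the source of the obstruction. By the
Jacobi identity $\{f_n,x_0\}$ and $\{t,x_0\}$ are conserved. The expansion
$\{f,x_0\}=\sum_n\{f_n,x_0\}t^n+\dot f\,\{t,x_0\}$ therefore gives, for scalar $f$,
\begin{equation}
\Res\{f,x_0\}=\{\Res f,x_0\}.
\label{resbracket}
\end{equation}

The residue of (\ref{e1}) is $\omega[C,x_0]=0$, so $x_0$ commutes with $C$. The
right hand side of (\ref{e1}) is then regular on the wall, and by the pole rule
so is $x_1$. With (\ref{resbracket}), the residue of (\ref{e2}) becomes
\[
\bigl[\,C,\ \Res(x_1/q_\alpha^2)\,\bigr]+i\,C\{\omega,x_0\}=0 .
\]
The first term lies in the image of ${\rm ad}\,C$ and the second in its kernel.
Since $C$ is hermitean these spaces meet only in zero, so both terms vanish.
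Since $C$ is invertible and $\beta_\alpha\ne0$, we conclude from (\ref{residue})
that
\begin{equation}
\{h_\alpha,x_0\}=0\qquad\hbox{for all }\alpha\in R_\beta .
\label{obstruction}
\end{equation}
This is a polynomial identity, so it holds on all of phase space.

The functions $h_\alpha$ do not commute with each other:
\[
\{h_\alpha,h_\gamma\}=2\langle\alpha,\gamma\rangle\,\beta_\alpha\beta_\gamma\,
\Bigl\langle\frac{\gamma}{\beta_\gamma}-\frac{\alpha}{\beta_\alpha}\,,\,p\Bigr\rangle .
\]
Hence $x_0$ is invariant under translation of $q$ along
$\gamma/\beta_\gamma-\alpha/\beta_\alpha$ for adjacent roots in $R_\beta$, and by
connectedness for all pairs in $R_\beta$. The vectors $\alpha/\beta_\alpha$ span
$\h$ and lie in the hyperplane $\langle\,\cdot\,,\beta\rangle=1$, so their
differences span $\beta^\perp$. Thus $x_0$ depends on $q$ only through
$\langle q,\beta\rangle$, and we can write it as a polynomial $G(h,p)$. Now
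(\ref{obstruction}) reads $\beta_\alpha\,\alpha\cdot\partial_pG=0$, with $h$ held
fixed. So $G$ is independent of $p$, and by homogeneity
\begin{equation}
x_0=M_\beta\,h^m,\qquad d=2m\ge0 ,
\label{leading}
\end{equation}
with a constant matrix $M_\beta$.

\vskip 0.5cm

We return to differential operators, and assume first that every $\beta$ is
admissible. Let $I\ne0$ be an integral. Conjugation by $T$ does not change its
leading term. By (\ref{leading}) this term is $MH_0^m$, where $M\ne0$ is constant
and commutes with $\Sigma$.

Let $n$ be the order of $I$, and let $\chi_l$ be the part of its symbol of degree
$l$ in $p$. Since the leading term contains $M(p^2)^m$, we have $n\ge2m$. The two
highest degrees in $p$ of $[H,I]=0$ are
\begin{equation}
p\cdot\partial_q\chi_n=0,\qquad
2i\,p\cdot\partial_q\chi_{n-1}=\bigl[\langle q,\Sigma\rangle+V,\ \chi_n\bigr].
\label{order}
\end{equation}
By the pole rule $\chi_n$ is polynomial in $q$, so each of its terms has grade at
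least $n$. As $I$ has grade $2m$, this forces $n=2m$ and $\chi_n=M(p^2)^m$. The
second equation in (\ref{order}) becomes
\[
2i\,p\cdot\partial_q\chi_{n-1}=(p^2)^m\sum_{\alpha>0}\frac{[C_\alpha,M]}{q_\alpha^2}.
\]
So $\chi_{n-1}$ has at most a simple pole on each wall, and the coefficient of
the double pole on the left is divisible by $p_\alpha$. Because $r\ge2$, there is
a real $p\ne0$ with $p_\alpha=0$. Evaluating there gives $[C_\alpha,M]=0$ for
every root. Hence $I-MH^m$ is an integral of lower grade. Nonzero integrals have
nonnegative grade, so repeating this step ends at zero. We have proved:

\medskip\noindent
(I) {\it If $r\ge2$ and every eigenvalue of $\Sigma$ is admissible, the integrals
of (\ref{radial}) are exactly the finite sums $\sum_mM_mH^m$, where the $M_m$ are
constant matrices commuting with $\Sigma$ and all $C_\alpha$. In particular, let
$N\ge3$ and let $g,k$ be real and nonzero. At every magnetization other than
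$\pm N$, the integrals of (\ref{spin}) are exactly the polynomials in $H$. The
same holds with the Pauli term (\ref{printed}).}
\medskip

For the spin model we used that a matrix commuting with $\Sigma$ is diagonal, and
that a diagonal matrix commuting with all $P_{ab}$ is scalar at fixed
magnetization. The excluded cases are trivial in the model of \cite{NP}: the two
polarized sectors are free, and $N=2$ has a single coordinate. The general
statement applies to every sector of (\ref{matrix}) in which zero is not an
eigenvalue of $\Sigma$. For SU($N$) with any number of fundamental flavours, this
includes all sectors where the number of left handed fermions is not divisible
by $N$.

For the remaining sectors, one admissible $\beta$ is enough to exclude complete
integrability. We first show that $\rho_\beta(I)\ne0$ if the integral $I$ has a
nonzero scalar principal symbol. Such an $I$ is not a zero divisor. The scalar
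differential operators with rational coefficients form an Ore domain, so $I$ is
invertible over their skew field of fractions. Clearing denominators gives
$I'I=\delta\cdot1$, with a matrix operator $I'$ and a scalar operator
$\delta\ne0$. Let $\Pi_\beta$ be the projector on $\V_\beta$. If
$\rho_\beta(I)=0$, then $I\star T\,\Pi_\beta=0$ and so
$\delta\star T\,\Pi_\beta=0$. This is impossible, since the leading term of this
product is nonzero.

Now let the integrals $I_1,\dots,I_l$ have algebraically independent scalar
principal symbols. Every nontrivial linear combination of the ordered monomials
$I_1^{n_1}\cdots I_l^{n_l}$ has a nonzero scalar principal symbol, so the images
of these monomials under $\rho_\beta$ are linearly independent. There are at
least $n^l/l!$ of them with total degree at most $n$, and their grades are at
most a constant times $n$. But by (\ref{leading}), the series of grade at most
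$d\ge0$ that commute with $H_\beta$ form a space of dimension at most
$(d/2+1)(\dim\V_\beta)^2$. Hence $l\le1$.

The same count applies to U($N$), provided the traceless part of $\beta$ is
nonzero. The derivation of (\ref{obstruction}) is unchanged. It now shows that
$x_0$ is a polynomial in the SU($N$) part of $h$ and in the centre of mass
variables $q_0,p_0$. By (\ref{e0}) the latter enter only through
$p_0^2+\beta_0q_0$, or through $p_0$ if $\beta_0=0$. The dimension then grows at
most like $d^2$, and $l\le2$. We obtain:

\medskip\noindent
(II) {\it Let $\g$ be simple of rank at least two, with any fermion content. In a
sector of (\ref{matrix}) where $\Sigma\ne0$, no two integrals have algebraically
independent scalar principal symbols. For {\rm U($N$)} with $N\ge3$, in a sector
where the traceless part of $\Sigma$ is nonzero, no three do. In none of these
cases is $H$ completely integrable.}
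\medskip

These sectors also have no ground state. Take a wave packet with values in
$\V_\beta$, and translate it to infinity inside a Weyl chamber along a direction
with $\langle q,\beta\rangle<0$. Its energy tends to $-\infty$. In particular the
polarized configurations, regarded as vacua in \cite{NP}, do not minimize the
energy.

\vskip 0.5cm

For U($N$) a single added term gives both a ground state and integrability.
Consider
\begin{equation}
H_\lambda=-\tr D^2+2g\tr A(J^L-J^R)+\tr\bigl(\lambda A^4+u_2A^2+u_1A\bigr),
\label{quartic}
\end{equation}
where $A$ is hermitean and $D_{ab}=\partial/\partial A_{ba}$. The charges of each
chirality obey $[J_{ab},J_{cd}]=\delta_{bc}J_{ad}-\delta_{ad}J_{cb}$. Gauge
transformations conjugate the matrices $A$, $D$, $J^L$, $J^R$ simultaneously. The
transformation generated by $A$ leaves $A$ fixed, so the Gauss law implies
\begin{equation}
\tr A(J^L+J^R)=0\qquad\hbox{on physical states.}
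\label{gauss}
\end{equation}

We use Talalaev's theorem \cite{Tal} in the form given in \cite{CF}. Let $L(z)$
be an $n\times n$ matrix of Laurent polynomials over an associative algebra, with
\begin{equation}
[L_{ij}(z),L_{kl}(w)]=
\frac{\delta_{jk}\bigl(L_{il}(w)-L_{il}(z)\bigr)
-\delta_{il}\bigl(L_{kj}(w)-L_{kj}(z)\bigr)}{z-w}.
\label{gaudin}
\end{equation}
Let $\cdet Z=\sum_{\tau\in S_n}{\rm sgn}(\tau)\,Z_{\tau(1)1}\cdots Z_{\tau(n)n}$.
Then the coefficients in
\begin{equation}
\cdet\bigl(\partial_z-L(z)\bigr)=\sum_{l,j}Q_{l,j}\;z^l\,\partial_z^{\,j}
\label{cdet}
\end{equation}
commute with each other. They are also unchanged when $L$ is conjugated by a
constant numerical matrix (\cite{CF}, Sections 2.1 and 3.1).

Take $n=2N$. Let $S$ be the matrix of generators of $\mathfrak{gl}_{2N}$, with
$[S_{ij},S_{kl}]=\delta_{jk}S_{il}-\delta_{il}S_{kj}$, commuting with $A$ and $D$.
Denote its $N\times N$ blocks by $S^{11},S^{12},S^{21},S^{22}$. For constants
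$\kappa\neq0$ and $\eta$ put
\[
W=\kappa A^2+\eta,\qquad X=W+D,\qquad Y=W-D .
\]
Since $W$ is a gradient, the entries of $X$ commute with each other, and so do
those of $Y$. We define
\begin{equation}
L(z)=z\Lambda+B+\frac Sz,\qquad
\Lambda=\begin{pmatrix}0&0\\-2\kappa&0\end{pmatrix},\qquad
B=\begin{pmatrix}2\kappa A&-2\kappa\\ X&-2\kappa A\end{pmatrix}.
\label{lax}
\end{equation}
This is an operator version of a Painlev\'e II Lax matrix of the type found in
\cite{HTW,AS}. The term $S/z$ satisfies (\ref{gaudin}) and commutes with the
rest. For $z\Lambda+B$ the relation reads
$[B_{ij},B_{kl}]=\delta_{il}\Lambda_{kj}-\delta_{jk}\Lambda_{il}$. It holds
because the only nonzero commutators among the entries of $B$ are
$[X_{ab},\pm2\kappa A_{cd}]=\pm2\kappa\,\delta_{ad}\delta_{bc}$. So the theorem
applies in the algebra $\cal A$ generated by $A$, $D$ and $S$.

The blocks $S^{12}$ and $S^{21}$ do not occur in (\ref{quartic}), and we remove
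them by a quantum hamiltonian reduction. The entries of
\[
\Phi=S^{12}-Y
\]
commute with each other. For a numerical $N\times N$ matrix $\xi$, let $\hat\xi$
be the $2N\times2N$ matrix with lower left block $\xi$ and all other blocks zero.
Taking commutators entry by entry we find
\[
[\tr\xi\Phi,A]=\xi,\qquad
[\tr\xi\Phi,X]=2\kappa(\xi A+A\xi),\qquad
[\tr\xi\Phi,S]=\hat\xi S-S\hat\xi .
\]
These combine into $[\tr\xi\Phi,L]=\hat\xi L-L\hat\xi$, an infinitesimal
conjugation. Hence every $Q_{l,j}$ commutes with $\Phi$.

Let $\cal B$ be the subalgebra generated by $A,D,S^{11},S^{22}$. By the
Poincar\'e--Birkhoff--Witt theorem
\[
{\cal A}={\cal B}\oplus{\cal K},\qquad
{\cal K}=\sum_{a,b}\bigl(\Phi_{ab}\,{\cal A}+{\cal A}\,S^{21}_{ab}\bigr).
\]
Let $\pi$ be the projection on $\cal B$. Explicitly, one commutes all factors
$S^{12}$ to the left and all factors $S^{21}$ to the right, and then replaces
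them by $Y$ and by $0$. We have ${\cal KB}\subset{\cal K}$, and
$x{\cal K}\subset{\cal K}$ whenever $x$ commutes with $\Phi$. For such $x$ it
follows that
\[
\pi(xy)=\pi\bigl(x\,\pi(y)\bigr)=\pi(x)\,\pi(y).
\]
So the $\pi(Q_{l,j})$ commute with each other. They are also invariant under
simultaneous conjugation of $A,D,S^{11},S^{22}$ by a unitary matrix $u$. Indeed,
conjugating $L$ by ${\rm diag}(u,u)$ preserves $Q_{l,j}$, $\cal B$ and $\cal K$.
We single out
\begin{equation}
I_j=(-1)^j\,\pi\bigl(Q_{-j,\,2N-2j}\bigr),\qquad j=1,\dots,N .
\label{integrals}
\end{equation}

To find their principal symbols, give degree 1 to $z$, $D$ and $S^{12}$, degree
$\frac12$ to $\partial_z$, and degree 0 to the other generators. Neither
reordering nor $\pi$ raises the degree. The entries of $\partial_z-L$ have degree
at most $\frac12$ in the diagonal blocks, 0 in the upper right block and 1 in the
lower left block. Each term of (\ref{cdet}) has equally many factors from the two
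off-diagonal blocks, so its degree is at most $N$. The top parts of the entries
commute up to lower degree. Writing $\zeta$ for the symbol of $\partial_z$ and
$iE$ for that of $D$, the part of degree $N$ after projection is therefore
\[
\det\begin{pmatrix}\zeta&2\kappa+iE/z\\ 2\kappa z-iE&\zeta\end{pmatrix}
=\det\Bigl(\zeta^2-4\kappa^2z-\frac{E^2}{z}\Bigr).
\]
Taking the coefficient of $z^{-j}\zeta^{2N-2j}$, we see that $I_j$ has order
$2j$. Its principal symbol is the elementary symmetric function $e_j$ of the
eigenvalues of $E^2$.

It remains to identify $I_1$. The coefficient of $\partial_z^{2N-2}$ in
(\ref{cdet}) is
\[
\sum_{i<j}\bigl(L_{ii}L_{jj}-L_{ji}L_{ij}\bigr)-\sum_j(j-1)\frac{dL_{jj}}{dz},
\]
and its $z^{-1}$ term is $\tr B\tr S-\tr BS=-\tr BS$. Hence
\begin{equation}
I_1=\tr YX+2\kappa\tr A(S^{11}-S^{22}),\qquad
\tr YX=-\tr D^2+\tr W^2-2\kappa N\tr A .
\label{first}
\end{equation}
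We now represent $\cal B$ on $\cal F$-valued functions in either of two ways,
\begin{align*}
&\kappa=g,&&S^{11}=J^L+\nu,&&S^{22}=J^R,\\
&\kappa=2g,&&S^{11}=J^L+\nu,&&S^{22}=0,
\end{align*}
with $\eta=u_2/(2\kappa)$ and $\nu=N+u_1/(2\kappa)$. In both the $I_j$ are gauge
invariant. In the first case (\ref{first}) equals $H_\lambda+N\eta^2$ with
$\lambda=g^2$. In the second case the spin term is $4g\tr AJ^L$, which by
(\ref{gauss}) equals $2g\tr A(J^L-J^R)$ on physical states. There $I_1$ equals
$H_\lambda+N\eta^2$ with $\lambda=4g^2$. Finally, derivatives along gauge orbits
act on equivariant functions as matrices, so the radial reduction restricts each
principal symbol to diagonal $E$. We have proved:

\medskip\noindent
(III) {\it For every $N$, every fermion content and all $u_1,u_2$, the
{\rm U($N$)} hamiltonian (\ref{quartic}) is completely integrable on physical
states if $\lambda=g^2$ or $\lambda=4g^2$. Its commuting integrals are
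(\ref{integrals}), with radial principal symbols $e_j(p_1^2,\dots,p_N^2)$. In
particular, for these two values of $\lambda$ the one flavour model
\begin{equation}
\sum_a\bigl(p_a^2+\lambda q_a^4+u_2q_a^2+u_1q_a+2g\,q_a\sigma_a\bigr)
+\sum_{a\ne b}\frac{1-P_{ab}}{(q_a-q_b)^2}
\label{final}
\end{equation}
with unconstrained $q_a$ is completely integrable.}
\medskip

For real $u_1,u_2$ the potential in (\ref{quartic}) tends to $+\infty$, so these
models are bounded below and have discrete spectrum.

One further case deserves mention. Let $\cal F$ be the exterior algebra of the
space of $N\times N$ matrices, with $\tr AJ^L$ and $\tr AJ^R$ induced by
$\xi\mapsto\xi A$ and $\xi\mapsto-A\xi$. The Hessian of $\tr(gA^3/3+\eta A)$ is
$\xi\mapsto g(A\xi+\xi A)$. So in the first representation, with $\nu=0$,
(\ref{first}) is the supersymmetric hamiltonian with this superpotential.
Statement (III) thus covers the gauged cubic Marinari--Parisi model \cite{MaPa}
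at every fermion number.

\vskip 0.5cm

To conclude, the infrared hamiltonian of \cite{NP} is not integrable for any
$N\ge3$. The Pauli term accelerates opposite spins relative to each other, and
this gives their inverse square interaction the residue (\ref{residue}). The
leading term of an integral must then commute with the relative energies of all
such pairs, and only functions of the total energy do so. For U($N$), a quartic
potential of the right strength restores complete integrability for any fermion
content.

Statements (I) and (II) concern differential operators with rational
coefficients, and say nothing about nonlocal conserved operators. The quartic
term in (III) is an added interaction, which we have not derived from QCD. We
have also not proved that $g^2$ and $4g^2$ are its only integrable strengths,
although the classical theory suggests this. In a suitably rotating frame the
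classical equations of (\ref{quartic}) are autonomous forms of the equations
$y''=\varkappa[y,y']+2y^3+\dots$ of \cite{AS}, with $\varkappa^2=4g^2/\lambda$,
and the Painlev\'e test carried out there selects $\varkappa=0,\pm1,\pm2$.

\end{document}
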